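\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cusp}{cusp}
\renewcommand{\O}{\mathrm{O}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\e}{\mathfrak{e}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Irrationality of special values of theta lifts]{Irrationality of special values of theta lifts for Lorentzian lattices}
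\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the regularized theta lift of a harmonic Maass form has rational special values, for all isotropic lattices of signature $(1,n)$ with $n$ even. Either the lift is piecewise linear and its normalized values have bounded denominators, or these values span an infinite-dimensional vector space over $\Q$. As an application, the boundary multiplicities of Bruinier and Zemel on moduli spaces of K3 surfaces are in general irrational.
\end{abstract}

\maketitle

\section{Introduction}

The values of regularized theta lifts at rational points of a symmetric space often carry arithmetic information. For Lorentzian lattices they describe the Weyl vectors of Borcherds products \cite{Bo} and the boundary multiplicities of special divisors on toroidal compactifications of orthogonal Shimura varieties \cite{BZ}. Bruinier and Schwagenscheidt \cite{BS} expressed them through mock theta functions and deduced class number relations. For weakly holomorphic input their formulas are finite and give rational numbers after a normalization. For a general harmonic Maass form an additional integral remains.

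In this paper we prove a converse. In even hyperbolic dimension, a lift which is not piecewise linear has infinitely many linearly independent special values. Hence no formula can write its values as rational combinations of finitely many constants.

\subsection{Rationality of special values}

We use the notation of \cite{BS}. Let $L$ be an even lattice of signature $(1,n)$ with $n\geq 2$, and put $V=L\otimes\Q$ and $k=(1-n)/2$. Let $f\in H^{\cusp}_{k,L}$ be a harmonic Maass form for the Weil representation $\rho_L$ such that $\xi_k f$ is a cusp form, and let $a_f^{\pm}(\gamma,m)$ be its Fourier coefficients. We call $f$ \emph{rational} if $a_f^+(\gamma,m)\in\Q$ for all $m<0$. The theta lift of $f$ is the function
\[
\Phi(f,z)=\lim_{T\to\infty}\int_{\mathcal F_T}\langle f(\tau),\Theta_L(\tau,z)\rangle v^{k}\frac{du\,dv}{v^2}
\]
on the Grassmannian $\Gr(L)$ of positive lines. As in \cite{Bo,BZ}, we pass to the homogeneous function
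\[
\Psi(f,x)=\frac{\sqrt{Q(x)}}{8\pi}\,\Phi(f,\R x)
\]
on the cone $\mathcal C=\{x\in L\otimes\R: Q(x)>0\}$. Its values at points of $V\cap\mathcal C$ are the \emph{special values}. The hyperplanes $\lambda^\perp$ with $\lambda\in L'$, $Q(\lambda)<0$ and $a_f^+(\lambda,Q(\lambda))\neq0$ are called \emph{walls}, and they cut $\mathcal C$ into \emph{chambers}. The lift is \emph{piecewise linear} if $\Psi(f,\cdot)$ is linear on every chamber.

For a special point $w$ put $P=L\cap w$ and $N=L\cap w^\perp$. By \cite[Theorem~3.5]{BS}, the value $\Phi(f,w)$ is the difference of the finite sum
\[
\CT\Big(\Big\langle f^+_{P\oplus N},\overline{\widetilde\Theta_P^+\otimes\Theta_{N^-}}\Big\rangle\Big),
\]
where $\widetilde\Theta^+_P$ is a mock theta function of weight $3/2$, and a regularized integral against $\xi_kf$. This was extended to higher lifts by Males \cite{Ma} and Males and Mono \cite{MM}. Li and Schwagenscheidt \cite{LS} bounded the denominators of the mock theta functions. Recently, Alfes, Funke, Herrero and Imamo\={g}lu \cite{AFHI} proved finite formulas and rationality for the higher lifts of weakly holomorphic forms. For harmonic Maass forms, Bruinier and Zemel \cite{BZ} remarked that the values seem to be merely real in general; see also the discussion of Engel, Greer and Tayou \cite{EGT}. We have not found a proof in the literature that an irrational value occurs. Our main result is the following.

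\begin{Theorem}\label{main}
Let $L$ be an isotropic even lattice of signature $(1,n)$ with $n$ even. Let $f\in H^{\cusp}_{k,L}$ be rational, and let $d$ be a positive rational number. The following are equivalent.
\begin{enumerate}
\item The lift of $f$ is piecewise linear.
\item The values $\Psi(f,x)$ with $x\in L\cap\mathcal C$ are rational with bounded denominators.
\item All special values $\Psi(f,x)$ are rational.
\item The values $\Psi(f,x)$ with $x\in V$ and $Q(x)=d$ span a finite-dimensional $\Q$-vector space.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item For $n\geq4$ every lattice is isotropic, so there is no hypothesis on $L$ beyond the parity of $n$. In particular, $L$ need not split a hyperbolic plane.
\item We expect the theorem to hold for every lattice with $n\geq2$. For odd $n$, and for anisotropic lattices with $n=2$, we prove only the equivalence of (1) and (2). The method does not show that a prescribed value is irrational, or that some value is transcendental.
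\end{enumerate}
\end{Remark}

For many lattices the conditions say that $f$ is weakly holomorphic. We write $U$ for the hyperbolic plane.

\begin{Corollary}\label{cor weakly}
Let $L=U\oplus K$ with $K$ negative definite of odd rank, and let $f\in H^{\cusp}_{k,L}$ be rational. If $a_f^-(b,Q(b))\neq0$ for some $b\in K'$, then the special values of $f$ span an infinite-dimensional $\Q$-vector space. If $K$ has $E_8(-1)$ as a summand, then the conditions of Theorem~\ref{main} hold if and only if $f$ is weakly holomorphic.
\end{Corollary}

This applies to the moduli space of polarized K3 surfaces of degree $2r$. The lattice at its standard zero-dimensional cusp is $L=U\oplus E_8(-1)^2\oplus\langle-2r\rangle$, with $n=18$. A primitive vector $\omega$ in the positive cone of $L$ defines a boundary divisor $B_\omega$ on a suitable toroidal compactification.

\begin{Corollary}\label{cor k3}
The multiplicities of the divisors $B_\omega$ in the special divisor $Z^{\mathrm{tor}}(m,\mu)$ of \cite{BZ} are all rational if and only if the coefficient of index $(\mu,m)$ vanishes on the space of cusp forms $S_{21/2,L^-}$. Otherwise they span an infinite-dimensional $\Q$-vector space.
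\end{Corollary}

Already for $r=1$ this space of cusp forms is isomorphic to $S_{20}(\SL_2(\Z))\neq0$, so irrational multiplicities do occur.

\subsection{Eichler integrals at CM points}

In signature $(1,2)$ the special values are essentially Eichler integrals of a cusp form of weight $4$ at CM points, compare \cite{BKK}. The cusp form is a Poincar\'e series whose coefficients need not be algebraic. We therefore need a Diophantine statement which does not depend on a normalization.

\begin{Theorem}\label{eichler}
Let $l\geq1$, and let $G\neq0$ be a cusp form of weight $2l+2$ for a congruence subgroup, with arbitrary complex coefficients. Let $W\neq 0$ be a complex polynomial of degree at most $2l$, let $z_0\in\H$ with $z_0^2\in\Q$, and let $p$ be a prime. Put
\[
J_\nu=\int_{z_0}^{i\infty}G(p^\nu\tau)W(\tau)\,d\tau .
\]
There is a number $m_0$ such that, for every $m$ and all sufficiently large $\nu$,
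\[
\dim_\Q\big(\Q J_{\nu+1}+\dots+\Q J_{\nu+m}\big)>m-m_0 .
\]
\end{Theorem}

Such integrals are Abel--Jacobi images of generalized Heegner cycles. Their decay near a cusp was combined with \'etale cohomology in \cite{Sch,BDLP,Li} to produce independent cycles. Here we need the independence of the complex numbers themselves. We use Siegel's method for $G$-functions (see \cite{Bom,An}), together with the large Galois orbits of CM points and an effective Nullstellensatz.

For $n>2$ hyperbolic space has no invariant complex structure, and this method does not apply directly. However, $\Phi(f,w)$ depends on the lattice $N$ only through its theta series, which has weight $n/2$. If $n=2l$, a solution of the basis problem writes binary theta series of weight $l$ as combinations of such series. In this way suitable linear combinations of special values in signature $(1,2l)$ become Eichler integrals of weight $2l+2$ at CM points. There are no such binary theta series in half-integral weight, which is why we need $n$ to be even.

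Section~\ref{sec prelim} collects the results that we quote. In Section~\ref{sec pl} we characterize piecewise linear lifts, and in Section~\ref{sec eichler} we prove Theorem~\ref{eichler}. Theorem~\ref{main} is proved for $n=2$ in Section~\ref{sec 12} and for $n\geq4$ in Section~\ref{sec general}, which ends with the proofs of the corollaries.

\section{Preliminaries}\label{sec prelim}

\subsection{Harmonic Maass forms of all levels}

Let $L$ be an even lattice, let $L^-=(L,-Q)$, and let $k<0$ and $\kappa=2-k$. By \cite[Section~3]{BF}, the map $\xi_k:H^{\cusp}_{k,L}\to S_{\kappa,L^-}$ is surjective, and the Petersson product satisfies
\begin{equation}\label{pairing}
(g,\xi_kf)=\sum_{\gamma\in L'/L}\sum_{m>0}a_f^+(\gamma,-m)\,a_g(\gamma,m),\qquad g\in S_{\kappa,L^-}.
\end{equation}
Every principal part with the symmetry imposed by $\rho_L$ belongs to exactly one $f$. We put $\psi_f(\lambda)=a_f^+(\lambda,Q(\lambda))$ if $\lambda\in L'$ and $Q(\lambda)<0$, and $\psi_f(\lambda)=0$ for all other $\lambda\in L\otimes\Q$.

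For a rational quadratic space $V$, let $H_k(V)$ be the direct limit of the spaces $H^{\cusp}_{k,L}$ over all even lattices $L\subset V$, under the restriction maps of \cite[Section~2.2]{BS}. The function $\psi_f$ depends only on the class of $f$ in $H_k(V)$. An element of $H_k(V)$ is a Schwartz--Bruhat function on $V\otimes\Af$ with values in scalar harmonic Maass forms, so $\O(V)(\Af)$ acts on $H_k(V)$. The rational forms are a $\Q$-structure which this action preserves.

Let $S_\kappa$ be the space of scalar cusp forms of weight $\kappa$ for all congruence subgroups. It is a unitary representation of $\SL_2(\Af)$ or of its metaplectic cover, and it is a direct sum of pairwise non-isomorphic irreducible subspaces \cite{Ra,Wa}. If $\sigma$ is one of these, we say that $f\in H_k(V)$ has \emph{type $\sigma$} if all components of $\xi_kf$ lie in $\sigma$. The projection to $\sigma$ commutes with $\Mp_2(\Z)$. Hence every $f$ is a finite sum of forms $f_\sigma$ of type $\sigma$.

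\subsection{Theta functions with harmonic polynomials}\label{sec theta}

Let $L$ have signature $(1,n)$ with $n\ge 2$. Let $z\in\Gr(L)$, and let $h$ be a homogeneous harmonic polynomial of degree $j\geq2$ on $z^\perp$. The function
\[
\Theta_L(\tau,z,h)=v^{1/2}\sum_{\lambda\in L'}h(\lambda_{z^\perp})\,e\big(-Q(\lambda_z)\overline\tau-Q(\lambda_{z^\perp})\tau\big)\e_{\lambda+L}
\]
has weight $\kappa=(n-1)/2+j$ for $\rho_{L^-}$, see \cite[Theorem~4.1]{Bo}.

\begin{Lemma}\label{unfold}
There is a constant $c_\kappa\neq0$ such that, for $f\in H^{\cusp}_{2-\kappa,L}$,
\[
\big(\Theta_L(\cdot,z,h),\xi_{2-\kappa} f\big)=c_\kappa\sum_{\lambda}\psi_f(\lambda)\,\frac{|Q(\lambda)|^{\kappa-1}\,h(\lambda_{z^\perp})}{|Q(\lambda_{z^\perp})|^{\kappa-1/2}} .
\]
\end{Lemma}

\begin{proof}
Since $\kappa>2$, the holomorphic projection of the theta function can be computed by unfolding Poincar\'e series. Its coefficient of index $(\gamma,m)$ is
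\[
\frac{(4\pi m)^{\kappa-1}}{\Gamma(\kappa-1)}\sum_{\substack{\lambda\in L+\gamma\\Q(\lambda)=-m}}h(\lambda_{z^\perp})\int_0^\infty e^{-4\pi v|Q(\lambda_{z^\perp})|}\,v^{\kappa-3/2}\,dv .
\]
Now apply \eqref{pairing}.
\end{proof}

We also need a crude growth estimate. Put $\|\lambda\|_z^2=Q(\lambda_z)-Q(\lambda_{z^\perp})$. At a cusp we use the coordinates $(x,y)$ of \cite[Section~2.7]{BS}, with rational isotropic vectors $\ell,\ell'$. On a Siegel set we have $\|a\ell'+b+c\ell\|_z^2\asymp a^2y^2+|Q(b)|+c^2/y^2$. Hence $\sum_{\lambda\in L'}\exp(-\varepsilon\|\lambda\|_z^2)=O(y)$ for every $\varepsilon>0$.

Such a sum majorizes $(\Theta_L(\cdot,z,h),g)$ for a cusp form $g$ and $\|h\|\leq1$. It also majorizes $\Phi(f,z)$. Indeed, on the part $v\geq1$ the integration over $u$ leaves only the coefficients of index $(\lambda,Q(\lambda))$. Those of $f^+$ are $\exp(O(1+\|\lambda\|_z))$ and vanish for very negative $Q(\lambda)$, and those of $f^-$ grow polynomially. The volume element is $y^{-n}dx\,dy$. So both functions are $O(y)$, and are square integrable if $n\geq4$.

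\subsection{The local theta correspondence}

Let $V_p$ be a quadratic space over $\Q_p$. Let $\pi$ be an irreducible representation of $\SL_2(\Q_p)$ or $\Mp_2(\Q_p)$, according to the parity of $\dim V_p$. The maximal $\pi$-isotypic quotient of the Weil representation $\mathcal S(V_p)$ has the form $\pi\otimes\Theta(\pi)$. We say that $\pi$ \emph{occurs} for $V_p$ if $\Theta(\pi)\neq0$. We use the following facts.

\begin{itemize}
\item[(T1)] If $\pi$ occurs, then the $\O(V_p)$-module $\Theta(\pi)$ has finite length and a unique irreducible quotient $\theta(\pi)$, which determines $\pi$ (Howe duality, see \cite{GT}).
\item[(T2)] If $\dim V_p\geq3$, then $\theta(\pi)\otimes\det$ is not of the form $\theta(\pi')$. No $\pi$ occurs for two non-isometric binary spaces with the same discriminant. Both statements follow from the conservation relations \cite{SZ}.
\item[(T3)] If $\dim V_p=n+1\geq5$ is odd and all data are unramified, then $\theta(\pi)$ has the Satake parameters $\alpha^{\pm1},p^{\pm1/2},\dots,p^{\pm(n-3)/2}$, where $\alpha^{\pm1}$ are up to sign those of $\pi$ \cite{Ku}.
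\item[(T4)] Let $V_p$ be binary, with discriminant algebra $E$ and discriminant character $\chi_E$. If $\pi$ is a quotient of the $\chi$-coinvariants of $\mathcal S(V_p)$ under $\SO(V_p)=E^1$, then the three-dimensional Langlands parameter of $\pi$ is $\chi_E\oplus\Ind_E^{\Q_p}\widetilde\chi$, where $\widetilde\chi(x)=\chi(x/\overline x)$ \cite{JL}.
\end{itemize}

\subsection{Heights and $G$-operators}

For a tuple $\mathbf v$ of algebraic numbers, $h(\mathbf v)$ is the absolute logarithmic Weil height of $(1:\mathbf v)$. An element $\alpha$ of a number field $K\subset\C$ satisfies $\log|\alpha|\leq[K:\Q]\,h(\alpha)$.

Let $\mathcal L\in\Q(t)[d/dt]$, with companion system $Y'=\Omega Y$. Let $\Delta\in\Z[t]$ be a least common denominator of $\Omega$, and define $\Omega_s$ by $Y^{(s)}/s!=\Omega_sY$. By induction, the entries of $\Delta^s\Omega_s$ are polynomials of degree $O(s)$ with coefficients of absolute value $e^{O(s)}$. One calls $\mathcal L$ a \emph{$G$-operator} if these coefficients, for all $s\leq A$, have a common denominator of size $e^{O(A)}$.

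In that case there is a constant $C=C(\mathcal L)$ with the following property. If $t_0$ is algebraic with $\Delta(t_0)\neq0$, and $\sum\phi_s(t-t_0)^s$ is a solution with algebraic coefficients, then
\begin{equation}\label{galochkin}
h(\phi_0,\dots,\phi_A)\leq C\,(1+h(t_0))\,A+O(1)\qquad(A\to\infty).
\end{equation}
This follows by evaluating $\Omega_s$ at $t_0$. The initial values enter only the term $O(1)$.

Picard--Fuchs operators and operators with algebraic solutions are $G$-operators. The corresponding differential modules are closed under tensor products, subquotients and extensions, see \cite[Chapters~IV and~V]{An}.

\section{Piecewise linear theta lifts}\label{sec pl}

In this section $L$ is any even lattice of signature $(1,n)$ with $n\geq2$, and $k=(1-n)/2$.

\subsection{The Hessian of the lift}

For $Q(\lambda)<0$ and $s\geq0$ put
\[
s(\lambda,z)=\sqrt{\frac{Q(\lambda_z)}{|Q(\lambda)|}},\qquad \beta_n(s)=\int_s^\infty\frac{u-s}{(1+u^2)^{n/2+1}}\,du .
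\]
Then $\beta_n''=(1+s^2)^{-n/2-1}$ and $\beta_n-s\beta_n'=\frac1n(1+s^2)^{-n/2}$. We have
\[
(1+s^2)^{-n/2}\,{}_2F_1\Big(\frac n2,1,\frac{n+3}2;\frac1{1+s^2}\Big)=n(n+1)\beta_n(s).
\]
Indeed, the termwise second derivative of the left-hand side telescopes to $n(n+1)\beta_n''$, and both sides tend to $0$ at infinity. Hence \cite[Theorem~3.1]{BS} takes the form
\begin{equation}\label{series}
\Phi(f,z)=C_n\sum_\lambda\psi_f(\lambda)\sqrt{|Q(\lambda)|}\,\beta_n(s(\lambda,z)),\qquad C_n=\frac{8\sqrt\pi\,\Gamma(\frac n2+1)}{\Gamma(\frac{n+1}2)},
\end{equation}
with absolute convergence. Thus the lift is defined on $H_k(V)$, and $\Psi(\gamma f,\gamma x)=\Psi(f,x)$ for $\gamma\in\O(V)$.

The following is a Lorentzian form of the relation between the Borcherds lift and the Kudla--Millson lift in \cite{BF}.

\begin{Proposition}\label{hessian}
Let $f\in H^{\cusp}_{k,L}$.
\begin{enumerate}
\item Near any $x_0\in\mathcal C$, the function $\Psi(f,x)+\frac14\sum_{\lambda\perp x_0}\psi_f(\lambda)|(\lambda,x)|$ is smooth.
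\item The lift is piecewise linear if and only if $(\Theta_L(\cdot,z,h),\xi_kf)=0$ for all $z$ and all harmonic $h$ of degree $2$.
\item Away from the walls, $\Phi(f,\cdot)$ is an eigenfunction of the non-positive Laplace--Beltrami operator with eigenvalue $n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $\beta_n^{(i)}(s)=O((1+s)^{-n-i})$, we may differentiate \eqref{series} termwise. The function $\beta_n(s)-\beta_n'(0)s$ extends to an even smooth function, and $C_n\beta_n'(0)=-4\pi$. This gives (1).

Let $(x,x)=1$, $z=\R x$ and $X\in z^\perp$. The second derivative of $\sqrt{(x,x)}\,\beta_n(s(\lambda,\R x))$ in the direction $X$ equals
\[
\beta_n''(s)\frac{(\lambda,X)^2}{2|Q(\lambda)|}+\big(\beta_n(s)-s\beta_n'(s)\big)(X,X)
=\frac{|Q(\lambda)|^{n/2}\,h_X(\lambda_{z^\perp})}{2\,|Q(\lambda_{z^\perp})|^{n/2+1}},
\]
where $h_X(\mu)=(\mu,X)^2-\frac1n(\mu,\mu)(X,X)$. By Lemma~\ref{unfold}, $\partial_X^2\Psi(f,x)$ is a fixed non-zero multiple of $(\Theta_L(\cdot,z,h_X),\xi_kf)$. The $h_X$ span the harmonic polynomials of degree $2$, and $x$ lies in the radical of the Hessian by homogeneity. This proves (2). The sum of the $h_X$ over an orthonormal basis vanishes, which is (3).
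\end{proof}

\subsection{Bounded denominators}

Let $\Gamma\subset\SO(L)$ be the subgroup which fixes $L'/L$ and the two components of $\mathcal C$. As $\Psi(f,\cdot)$ is even, we work on one component.

\begin{Proposition}\label{bounded}
For rational $f$, conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{main} are equivalent. This holds for all lattices with $n\geq2$.
\end{Proposition}

\begin{proof}
Suppose that $\Psi(f,x)=(\rho_{\mathcal W},x)$ on each chamber $\mathcal W$. By Proposition~\ref{hessian}(1), all differences $\rho_{\mathcal W}-\rho_{\mathcal W'}$ lie in $c^{-1}L'$ for one integer $c$. In particular, $(\gamma-1)\rho_{\mathcal W}=\rho_{\gamma\mathcal W}-\rho_{\mathcal W}$ lies in $V$ for all $\gamma\in\Gamma$. The group $\Gamma$ is Zariski dense in $\SO(V)$ and so has no non-zero fixed vector. Hence $\rho_{\mathcal W}$ is the unique solution of a rational linear system, and (2) follows.

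Conversely, assume (2). Let $x\in L$ lie in a chamber and let $X\in L$. For integers $r\to\infty$ we have
\[
\Psi(f,rx+X)-2\Psi(f,rx)+\Psi(f,rx-X)=r^{-1}\partial_X^2\Psi(f,x)+o(r^{-1}).
\]
The left-hand side has bounded denominator and tends to $0$, so it vanishes for large $r$. Thus the Hessian vanishes on a dense set of rays.
\end{proof}

Let $H^{\mathrm{pl}}_k(V)\subset H_k(V)$ be the subspace of forms with piecewise linear lift.

\begin{Lemma}\label{pl rational}
For $n\geq4$ the space $H^{\mathrm{pl}}_k(V)$ is spanned by rational forms.
\end{Lemma}

\begin{proof}
Let $\Psi(f,x)=(\rho_{\mathcal W},x)$ on $\mathcal W$, with $\rho_{\mathcal W}\in V\otimes\C$. Let $\varepsilon:\C\to\Q$ be $\Q$-linear, and let $\varepsilon f$ be the form obtained by applying $\varepsilon$ to the principal part. Since $f$ is a linear combination of such forms, it suffices to show that $\varepsilon f\in H^{\mathrm{pl}}_k(V)$.

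Define $\Psi_\varepsilon(x)=(\varepsilon(\rho_{\mathcal W}),x)$ on $\mathcal W$. This function is $\Gamma$-invariant. It is $O(y)$ at the cusps, because a Siegel set meets only finitely many walls. The function in Proposition~\ref{hessian}(1) is smooth and piecewise linear, hence linear near $x_0$. Applying $\varepsilon$, we see that $\Psi_\varepsilon$ has the same singularities as $\Psi(\varepsilon f,\cdot)$.

The difference of the two is therefore a smooth function on $\Gamma\backslash\Gr(L)$. It is square integrable by Section~\ref{sec theta}, and its Laplace eigenvalue is $n>0$. So it vanishes.
\end{proof}

\section{Linear independence of Eichler integrals}\label{sec eichler}

In this section we prove Theorem~\ref{eichler}. Let $\mathcal P$ be the space of complex polynomials of degree at most $2l$. We use the modular invariant $t=j(\tau)$ as a coordinate and write $\log q=2\pi i\tau$. Recall that $S_{2l+2}(\Gamma(M))$ has a basis in $\Z[[q^{1/M}]]$.

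\subsection{Differential equations}

Fix $M$. Let $\mathcal E$ be the space spanned by the constants and the primitives of $g(\tau)W(\tau)\,d\tau$ for all $g\in S_{2l+2}(\Gamma(M))$ and $W\in\mathcal P$.

\begin{Lemma}\label{ode}
The space $\mathcal E$ is the solution space of a $G$-operator $\mathcal L\in\Q(t)[d/dt]$. Moreover, there is a constant $C$ with the following property. Let $t_0=j(z)$ be algebraic and outside a fixed finite set. Then there are a number field $K$ with $[K:\Q(t_0)]\leq C$ and a basis $W_0,\dots,W_{2l}$ of $\mathcal P$ such that
\[
\int_z^\tau gW_a\,d\tau\in K[[t-t_0]]
\]
for all $a$ and all $g\in S_{2l+2}(\Gamma(M))$ with rational coefficients.
\end{Lemma}

\begin{proof}
Put $j'=q\,dj/dq$. The spaces $\mathcal E$ and $(j')^l\mathcal P$ are finite-dimensional, are stable under $\SL_2(\Z)$, and have bases in $\Q((q^{1/M}))[\log q]$. The coefficients of the monic operators annihilating them are quotients of Wronskian determinants. They are therefore modular functions with rational $q$-expansions, and lie in $\Q(t)$. Up to an algebraic twist, the operator for $(j')^l\mathcal P$ is a symmetric power of the Picard--Fuchs operator of a family of elliptic curves.

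If $g$ has rational coefficients, then $\varphi_g=g/(j')^{l+1}$ is algebraic over $\Q(t)$, and
\[
2\pi i\,gW\,d\tau=\varphi_g\cdot(j')^lW\,dt .
\]
Hence $\mathcal L$ is a $G$-operator. At an ordinary point $t_0$, choose the $W_a$ such that the functions $(j')^lW_a/2\pi i$ form a basis of solutions in $\Q(t_0)[[t-t_0]]$. Let $K$ be generated by $t_0$ and the values $\varphi_g(z)$, with $g$ running through a rational basis. For all but finitely many $t_0$, the implicit function theorem gives $\varphi_g\in K[[t-t_0]]$.
\end{proof}

\begin{Lemma}\label{independent}
Let $g_1,\dots,g_m\in S_{2l+2}(\Gamma(M))$ be linearly independent, and let $0\neq W\in\mathcal P$. Then the functions $\int_z^\tau g_\mu W\,d\tau$ are algebraically independent over $\C(t)$.
\end{Lemma}

\begin{proof}
Letting $W$ vary, the integrals define a function $\mathbf I$ with values in $E=(\mathcal P^*)^m$. For $\gamma\in\Gamma(M)$ we have $\mathbf I(\gamma\tau)=\gamma\mathbf I(\tau)+c(\gamma)$ with a cocycle $c$. The Zariski closure of the group of all $(c(\gamma),\gamma)$ in $E\rtimes\SL_2(\C)$ surjects onto $\SL_2(\C)$, so it meets $E$ in a subrepresentation.

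If this subrepresentation were proper, it would be killed by a non-zero map $(e_\mu)\mapsto\sum a_\mu e_\mu$, since $\mathcal P^*$ is irreducible. The cocycle of $\sum a_\mu g_\mu$ would then extend to an algebraic cocycle of $\SL_2(\C)$ and hence be a coboundary. This contradicts the injectivity of the Eichler--Shimura map. Thus for every $\tau$ the points $\mathbf I(\gamma\tau)$ are Zariski dense in $E$, while $j(\gamma\tau)=j(\tau)$. Evaluating at $W$ gives the claim.
\end{proof}

The next lemma is a simple case of the zero estimates of Shidlovsky and of Bertrand and Beukers \cite{BB}.

\begin{Lemma}\label{zero}
Let $Y'=\Omega Y$ be a system of rank $\rho$ over $\C(t)$, and let $\mathbf p$ be a row vector of polynomials of degree at most $A$. Let $t_1,\dots,t_\delta$ be distinct points at which $\Omega$ is regular, and let $Y_i$ be a solution at $t_i$ with $\mathbf pY_i\neq0$. Then, with a constant depending only on $\Omega$,
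\[
\sum_{i=1}^{\delta}\big(\ord_{t_i}(\mathbf pY_i)-\rho\big)\leq\rho A+C_\Omega .
\]
\end{Lemma}

\begin{proof}
Let $\Delta$ be a common denominator of $\Omega$, and define polynomial rows $\mathbf p_s$ by $(\Delta\,d/dt)^s(\mathbf pY)=\mathbf p_sY$. Let $\rho'$ be their rank over $\C(t)$. The matrix $\mathbf P$ with rows $\mathbf p_0,\dots,\mathbf p_{\rho'-1}$ has a non-zero maximal minor, of degree at most $\rho A+C_\Omega$.

By the Wronskian criterion, the solutions with $\mathbf pY=0$ form a space of dimension $\rho-\rho'$. Choose a fundamental matrix $\mathbf Y$ at $t_i$ whose first column is $Y_i$ and whose last $\rho-\rho'$ columns span this space. Then $\mathbf P\mathbf Y$ has only one non-zero maximal minor, and it vanishes to order at least $\ord_{t_i}(\mathbf pY_i)-\rho$. Since $\mathbf Y$ is invertible at $t_i$, all maximal minors of $\mathbf P$ vanish to at least this order.
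\end{proof}

\subsection{The auxiliary function}

\begin{proof}[Proof of Theorem~\ref{eichler}]
Let $G\in S_{2l+2}(\Gamma(M_0))$, and let $g_1,\dots,g_r$ be a basis of this space with integral coefficients. After renumbering and rescaling, $G=\sum\alpha_bg_b$ with $\alpha_1=1$. Put
\[
d=r+2l-1,\qquad c=d^2+3,\qquad m_0=2c+r+2l+4 .
\]
Fix $m$ and put $M=M_0p^m$. The letter $C$ denotes positive constants which may depend on $G,z_0,p$ and $m$, but not on $\nu$.

Suppose that the assertion fails for some large $\nu$. Then there are $m_0$ linearly independent relations $\sum_{u=1}^m n_{\mu u}J_{\nu+u}=0$ with $n_{\mu u}\in\Z$. Put $T_\mu g(\tau)=\sum_un_{\mu u}g(p^u\tau)$. For every $g\neq0$ the forms $g(p^u\tau)$ have distinct orders at infinity, so $T_1g,\dots,T_{m_0}g$ are linearly independent. With $z=p^\nu z_0$ and $\widetilde W(\tau)=W(p^{-\nu}\tau)$, the relations say that
\begin{equation}\label{vanish}
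I_\mu(z)=0,\qquad\text{where}\quad I_\mu(\tau)=\int_{i\infty}^\tau T_\mu G\cdot\widetilde W\,d\tau .
\end{equation}

Let $\delta$ be the degree of $t_0=j(z)$ over $\Q$. The class number formula for orders and the behaviour of heights under isogenies \cite{Pa} give
\begin{equation}\label{cm}
p^\nu/C\leq\delta\leq Cp^\nu,\qquad h(t_0)\leq C\nu .
\end{equation}
Take $K$ and $W_0,\dots,W_{2l}$ from Lemma~\ref{ode}. After renumbering and rescaling, $\widetilde W=\sum\eta_aW_a$ with $\eta_0=1$. Put
\[
\omega=(\alpha_2,\dots,\alpha_r,\eta_1,\dots,\eta_{2l})\in\C^d .
\]
We now keep $\nu$ fixed, let the integer $A$ tend to infinity, and put $B=\nu^cA$. We have no control over the sizes of the $n_{\mu u}$ and of $\omega$, but they enter only terms $o(A)$.

\medskip\noindent\emph{Step 1: construction.}
We can write $I_\mu=\sum_{a,b}\alpha_bw_aI_{\mu ab}$ with $w_a\in\C$ and
\[
I_{\mu ab}=\int_{i\infty}^\tau T_\mu g_b\cdot(\log q)^a\,d\log q\qquad(0\leq a\leq 2l).
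\]
This is a polynomial in $\log q$ whose coefficients are power series in $q^{1/M}$ converging in the unit disc. The coefficient of $q^{s/M}$ lies in $s^{-2l-1}\Z[\log q]$.

We look for a non-zero $P\in\Z[t,X_1,\dots,X_{m_0}]$ of degree at most $A$ in $t$ and of total degree at most $\nu$ in the $X_\mu$. We require that the coefficients of $q^{s/M}$ in $q^AP(j,I_1,\dots,I_{m_0})$ vanish for $s<B$, identically in the $r+2l+2$ symbols $\alpha_b$, $w_a$ and $\log q$.

This gives at most $CB\nu^{r+2l+2}$ linear equations in at least $A\nu^{m_0}/C$ unknowns. After multiplication by $\operatorname{lcm}(1,\dots,B)^{(2l+1)\nu}$, their coefficients are integers of size at most $\exp(C\nu B+o(A))$. By Siegel's lemma there is a solution whose coefficients are bounded by
\[
\exp\big(C\nu^{2c+r+2l+3-m_0}A+o(A)\big)\leq e^{A}.
\]

\medskip\noindent\emph{Step 2: upper bound.}
Put $F=P(j,I_1,\dots,I_{m_0})$. Then $q^AF$ is a polynomial in $\log q$ of degree at most $2l\nu$. Its coefficients vanish to order $B$ in $q^{1/M}$ and are bounded by $e^{CA}$ for $|q^{1/M}|\leq1/2$. By the Schwarz lemma, for $|\tau-z|\leq1$ we obtain
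\[
|F(\tau)|\leq e^{CA}\,|q|^{-A}\,(2|q|^{1/M})^{B}\leq\exp(-p^\nu B/C).
\]
For large $\nu$, a subset of this disc is mapped biholomorphically onto $|t-t_0|\leq1$. Hence the same bound holds for all Taylor coefficients of $F$ in $t-t_0$.

For $\omega'\in\C^d$, let $G'\neq0$ and $W'\neq0$ be defined like $G$ and $\widetilde W$, with $\omega'$ in place of $\omega$. Put $I_\mu'=\int_z^\tau T_\mu G'\cdot W'\,d\tau$, and write
\begin{equation}\label{taylor}
P(t,I_1',\dots,I_{m_0}')=\sum_{s\geq0}R_s(\omega')(t-t_0)^s .
\end{equation}
By Lemma~\ref{ode}, the $R_s$ are polynomials over $K$ in $d$ variables, of degree at most $2\nu$. By \eqref{vanish}, we have $I_\mu'=I_\mu$ for $\omega'=\omega$. Therefore
\begin{equation}\label{upper}
|R_s(\omega)|\leq\exp\big(-p^\nu\nu^{c}A/C\big)\qquad\text{for all }s .
\end{equation}

\medskip\noindent\emph{Step 3: the polynomials $R_0,\dots,R_A$ have no common zero.}
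Suppose that $\omega'\in\overline\Q^d$ is a common zero. The series \eqref{taylor} then vanishes to order greater than $A$, and it is non-zero by Lemma~\ref{independent}. Both $P$ and $\mathcal L$ are defined over $\Q$. Applying automorphisms of $\overline\Q$, we find at each of the $\delta$ conjugates of $t_0$ solutions $\phi_1,\dots,\phi_{m_0}$ of $\mathcal L$ such that $P(t,\phi_1,\dots,\phi_{m_0})$ is non-zero and vanishes to order greater than $A$.

The monomials of degree at most $\nu$ in the $\phi_\mu$ and their derivatives of order less than that of $\mathcal L$ satisfy a system of rank $\rho\leq\nu^C$. This system does not depend on $A$ and is regular at the conjugates of $t_0$. Lemma~\ref{zero} gives $\delta(A-\rho)\leq\rho A+O(1)$. But $\delta>\rho$ by \eqref{cm}, so this is false for large $A$.

\medskip\noindent\emph{Step 4: lower bound.}
Let $\mathbf v$ be the tuple of Taylor coefficients of order at most $A$ of the functions $\int_z^\tau T_\mu g_b\cdot W_a\,d\tau$. By \eqref{galochkin} and \eqref{cm} we have $h(\mathbf v)\leq C\nu A$ for large $A$. The coefficients of $R_0,\dots,R_A$ are integral polynomials of length at most $e^{CA}$, of degree at most $A$ in $t_0$ and at most $\nu$ in $\mathbf v$. So the tuple of all these coefficients has height at most $C\nu^2A$.

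By Step 3 and the effective Nullstellensatz \cite{Br,Ko}, the constant $1$ is a linear combination of products of a monomial and some $R_s$, $s\leq A$, each of degree at most $(2\nu)^d$. We may take these products linearly independent, so that there are at most $C\nu^{d^2}$ of them. By Cramer's rule, the coefficients of the combination lie in $K$ and have height at most $C\nu^{d^2+2}A$. Since $[K:\Q]\leq Cp^\nu$, evaluation at $\omega$ yields
\[
\max_{s\leq A}|R_s(\omega)|\geq\exp\big(-Cp^\nu\nu^{d^2+2}A-o(A)\big).
\]
As $c=d^2+3$, this contradicts \eqref{upper} once $\nu$ is large enough.
\end{proof}

\section{Lattices of signature $(1,2)$}\label{sec 12}

Every isotropic rational space of signature $(1,2)$ is isometric to $V_0=U\oplus\langle-2t\rangle$ for some rational $t>0$. We realize $V_0$ as the space of polynomials $\lambda(\tau)=a\tau^2+b\tau+c$, with $Q(\lambda)=-tD$ and $D=b^2-4ac$. Its Grassmannian is $\H$. For $z=x+iy$ put $\lambda[z]=a|z|^2+bx+c$. Then
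\[
s(\lambda,z)=\frac{|\lambda[z]|}{y\sqrt D},\qquad 1+s(\lambda,z)^2=\frac{|\lambda(z)|^2}{Dy^2},
\]
and the powers of $\lambda(z)$ and of $\overline{\lambda(z)}$ are harmonic polynomials on $z^\perp$.

For later use we allow any weight $k=1/2-l$ with $l\geq1$. For $f\in H_k(V_0)$ and $\tau\in\C\setminus\R$ put
\[
G_f(\tau)=\sum_\lambda\psi_f(\lambda)\frac{D^{l+1/2}}{\lambda(\tau)^{l+1}},\qquad G_f^\pm(\tau)=G_f(\tau)\pm G_f(-\tau).
\]
On $\H$ these are cusp forms of weight $2l+2$ for congruence subgroups, compare \cite{Za}. By Lemma~\ref{unfold} there is a constant $c\neq0$ with
\begin{equation}\label{shimura}
\big(\Theta_L(\cdot,z,\overline{\lambda(z)}^{\,l+1}),\xi_kf\big)=c\,y^{2l+2}G_f(z).
\end{equation}
The conjugate polynomial gives $G_f(\overline z)$ in the same way. Finally, we put
\[
\Phi^\pm(f,z)=\sum_\lambda\psi_f(\lambda)\sqrt D\,\Big(\overline{\lambda(z)}^{\,l-1}\pm\lambda(z)^{l-1}\Big)\beta_{2l}(s(\lambda,z)).
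\]

\begin{Proposition}\label{ternary}
Let $z_0\in\H$ with $z_0^2\in\Q$, and let $p$ be a prime. Suppose that $G_f^\pm\neq0$ on $\H$, where the sign is $+$ if $l=1$. Then the numbers $\Phi^\pm(f,p^\nu z_0)$ with $\nu\geq0$ span an infinite-dimensional $\Q$-vector space.
\end{Proposition}

\begin{proof}
Let $D>0$ and $W\in\mathcal P$. The poles of $W\lambda^{-l-1}d\tau$ lie at the two real points of the circle $\lambda[\tau]=0$, which divides $\mathbb P^1(\C)$ into two discs. Let $c_\lambda(z)$ be a path from $z$ to $\overline z$ within the disc containing $z$. If $z$ lies on the circle, we use the disc $\lambda[\tau]>0$.

In the coordinate $\zeta=(\tau-z)/(\tau-\overline z)$ we have
\[
\frac{(\tau-z)^a(\tau-\overline z)^{2l-a}}{\lambda(\tau)^{l+1}}\,d\tau=\frac{(2iy)^{2l+1}\,\zeta^a\,d\zeta}{\big(\lambda(z)-2\lambda[z]\zeta+\overline{\lambda(z)}\zeta^2\big)^{l+1}}\qquad(0\leq a\leq 2l).
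\]
For $c_\lambda(z)$ we can take the ray $\zeta=-\epsilon r\lambda(z)/|\lambda(z)|$ with $r>0$, where $\epsilon=1$ if $\lambda[z]\geq0$ and $\epsilon=-1$ otherwise. On this ray the bracket in the denominator equals $\lambda(z)(1+2rs/\sqrt{1+s^2}+r^2)$, with $s=s(\lambda,z)$. So for fixed $z$ and $W$ the integral over $c_\lambda(z)$ is $O(|\lambda(z)|^{-l-1})$. For $a=1$, the substitution $u=s+r\sqrt{1+s^2}$ gives
\[
D^l\int_{c_\lambda(z)}\frac{(\tau-z)(\tau-\overline z)^{2l-1}}{\lambda(\tau)^{l+1}}\,d\tau=(2i)^{2l+1}y\,\overline{\lambda(z)}^{\,l-1}\beta_{2l}(s).
\]
Complex conjugation gives the same identity for $a=2l-1$, with $\lambda(z)^{l-1}$ on the right. Therefore
\begin{equation}\label{paths}
(2i)^{2l+1}y\,\Phi^\pm(f,z)=\sum_\lambda\psi_f(\lambda)D^{l+1/2}\int_{c_\lambda(z)}\frac{W_z^\pm(\tau)}{\lambda(\tau)^{l+1}}\,d\tau,
\end{equation}
where $W_z^\pm=(\tau-z)(\tau-\overline z)^{2l-1}\pm(\tau-\overline z)(\tau-z)^{2l-1}$. This polynomial is non-zero by our assumption on the sign.

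Now let $z=p^\nu z_0$. Then $\overline z=-z$, the coefficients of $W_z^\pm$ lie in $\Q(z_0)$, and $W_z^\pm(-\tau)=\pm W_z^\pm(\tau)$. We compute \eqref{paths} modulo a finite-dimensional $\Q$-vector space which does not depend on $\nu$.

Replace $c_\lambda(z)$ by the segment from $z$ to $z_0$, followed by $c_\lambda(z_0)$ and the segment from $\overline{z_0}$ to $\overline z$. This affects only the finitely many $\lambda$ whose circle meets the first segment, and changes their integrals by elements of $2\pi i\,\Q(z_0,\sqrt D)$. These changes may be ignored, as only finitely many values of $D$ and $\psi_f$ occur. The paths $c_\lambda(z_0)$ contribute a fixed linear form in the coefficients of $W_z^\pm$, which may be ignored as well. The two segments contribute $\int_z^{z_0}G_f^\pm W_z^\pm d\tau$. Up to another fixed linear form, this is
\[
\int_z^{i\infty}G_f^\pm W_z^\pm\,d\tau=p^{(2l+1)\nu}\int_{z_0}^{i\infty}G_f^\pm(p^\nu\tau)\,W_{z_0}^\pm(\tau)\,d\tau .
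\]
The claim now follows from Theorem~\ref{eichler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
For every $n$, Proposition~\ref{bounded} gives $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear. It remains to show that (4) fails if (1) fails.

Let $V=V_0$ and $l=1$, and suppose that the lift is not piecewise linear. By Proposition~\ref{hessian}(2) and \eqref{shimura}, the function $G_f$ does not vanish identically on $\C\setminus\R$. Comparing Fourier expansions, we find $r\in\Q$ with $G_f(\tau+r)+G_f(-\tau+r)\neq0$ on $\H$. Translation by $r$ is an element of $\SO(V)$, so we may assume that $G_f^+\neq0$.

Put $z_0=i\sqrt{d/4t}$. The point $p^\nu z_0$ corresponds to the vector $p^{-\nu}\tau^2+p^\nu d/4t$ of norm $d$. By \eqref{series}, $\Phi^+(f,\cdot)$ is a constant multiple of $\Phi(f,\cdot)$. So Proposition~\ref{ternary} shows that (4) fails.
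\end{proof}

\section{Lattices of signature $(1,2l)$}\label{sec general}

From now on $n=2l\geq4$, so that $k=1/2-l$ and $\kappa=l+3/2$.

\subsection{The module generated by a lift}

\begin{Proposition}\label{module}
Let $f\in H_k(V)$ have a lift which is not piecewise linear. Let $\mathcal M$ be the span of $H_k^{\mathrm{pl}}(V)$ and all $\gamma f$ with $\gamma\in\SO(V)$. Then there is an irreducible $\sigma\subset S_\kappa$ with the following properties.
\begin{enumerate}
\item The space $\mathcal M$ contains every form of type $\sigma$ in $H_k(V)$.
\item There is a rational $t>0$ such that $U\oplus\langle-2t\rangle$ embeds into $V$ and some form in $\sigma$ has a non-zero coefficient of $q^t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $f'\in H^{\cusp}_{k,L}$, harmonic $h$ of degree $2$, and $\gamma\in\O(V)(\Af)$, put
\[
\Lambda(f')(z,h,\gamma)=\big(\Theta_{\gamma L}(\cdot,z,h),\xi_k(\gamma f')\big).
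\]
This defines an $\O(V)(\Af)$-equivariant map from $H_k(V)$ to automorphic sections of a vector bundle. These sections are square integrable by Section~\ref{sec theta}. The kernel of $\Lambda$ lies in $H^{\mathrm{pl}}_k(V)$ by Proposition~\ref{hessian}(2).

Let $\Pi_\sigma$ be the image of the forms of type $\sigma$. It lies in the global theta lift of $\sigma$, which is a unitary quotient of $\bigotimes_p\Theta(\sigma_p)$. A unitary representation of finite length is semisimple. So by (T1), $\Pi_\sigma$ is zero or isomorphic to $\bigotimes_p\theta(\sigma_p)$; this argument is due to Kudla and Rallis \cite{KR3}. As $\dim V$ is odd, $\O(V_p)=\SO(V_p)\times\{\pm1\}$. By (T1) and (T2), the non-zero $\Pi_\sigma$ are therefore irreducible and pairwise non-isomorphic under $\SO(V)(\Af)$.

Let $\mathcal K\subset\SO(V)(\Af)$ be a compact open subgroup fixing $f$. By strong approximation, $\mathcal H=\SO(V)\mathcal K$ is a normal subgroup of finite index. The quotient is abelian, and its characters are quadratic Dirichlet characters $\chi$ composed with the spinor norm.

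Let $\chi\neq1$, and choose a large prime $p$ with $\chi(p)=-1$. By (T3), $-p^{1/2}$ is a Satake parameter of $\Pi_\sigma\otimes\chi$. It is not a Satake parameter of any $\Pi_{\sigma'}$ unramified at $p$, because $|\alpha|=1$ by the Shimura correspondence and Deligne's bound. Hence $\Pi_\sigma\otimes\chi\not\cong\Pi_{\sigma'}$. By Clifford theory, the non-zero $\Pi_\sigma$ remain irreducible and pairwise non-isomorphic under $\mathcal H$.

Write $f=\sum f_\sigma$, and choose $\sigma$ such that the lift of $f_\sigma$ is not piecewise linear. Then $\Lambda(f_\sigma)\neq0$, so the $\mathcal H$-module generated by $\Lambda(f)$ contains $\Pi_\sigma$. This module is spanned by the $\Lambda(\gamma f)$ with $\gamma\in\SO(V)$, which proves (1).

For (2), write $V=U\oplus K$ and expand the section $(\Theta_L(\cdot,z,h),\xi_kf_\sigma)$ at a cusp in $U$. By \cite[Theorem~7.1]{Bo}, its Fourier coefficient of index $b\in K\setminus\{0\}$ involves only coefficients of $\xi_kf_\sigma$ with exponents in $-Q(b)\Q^{\times2}$. If (2) failed, the section would thus be invariant under the real unipotent group of the cusp. It is also invariant under an arithmetic group, and these two groups generate the identity component of $\SO(V)(\R)$. But no non-zero linear form on the harmonic quadratic polynomials is invariant under rotations. So the section would vanish, contrary to the choice of $\sigma$.
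\end{proof}

\subsection{CM forms as theta series}

Let $N$ be a positive definite rational space of dimension $2l\geq4$, with discriminant character $\chi_N$. Let $\mathcal T(N)$ be the span of the theta series of all cosets of lattices in $N$. It is stable under $\SL_2(\Af)$.

Let $N_p^\flat$ be the space over $\Q_p$ of dimension $6-2l$ which has the same discriminant character as $N_p$ and lies in the other Witt tower, if there is such a space. The following instance of the basis problem is proved by the doubling method; compare \cite{Mu} for a version with fixed discriminant form.

\begin{Lemma}\label{basis}
Let $\pi\subset S_l$ be an irreducible space of CM forms. Let $\Sigma\ni2$ be a finite set of primes outside which $\pi$ is unramified and $N_p$ contains a unimodular lattice. If $l=2$, assume that for $p\in\Sigma$ the representation $\pi_p$ does not occur for $N_p^\flat$. Then $\pi\subset\mathcal T(N)$.
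\end{Lemma}

\begin{proof}
As $N$ is anisotropic, the Siegel--Weil formula of \cite{KR1} and the Rallis inner product formula apply, see \cite{GQT}. The inner product of two theta lifts of vectors in $\pi$ is a non-zero multiple of
\[
L^\Sigma(l-1,\Ad\pi\otimes\chi_N)\prod_{p\in\Sigma\cup\{\infty\}}Z_p,\qquad
Z_p=\int_{\SL_2(\Q_p)}\langle g\varphi_1,\varphi_2\rangle\overline{\langle g\phi_1,\phi_2\rangle}\,dg,
\]
with $\varphi_i\in\mathcal S(N_p)$ and $\phi_i\in\pi_p$. The integrals converge absolutely since $\pi$ is tempered.

The $L$-function is the product of a Dirichlet $L$-function and the $L$-function of a unitary Hecke character of infinite order. For $l=2$ the Dirichlet character is odd. So the value at $l-1\geq1$ is finite and non-zero. At infinity the Gaussian generates the discrete series $\pi_\infty$, whence $Z_\infty\neq0$.

For finite $p$, the doubling zeta integral does not vanish identically on the degenerate principal series $I_p(l-3/2,\chi_N)$ of $\mathrm{Sp}_4(\Q_p)$, and $Z_p$ is its restriction to the submodule $R(N_p)$ of Siegel--Weil sections. By \cite{KR2}, the quotient by $R(N_p)$ is $R(N_p^\flat)$, or zero if $N_p^\flat$ does not exist. So if $Z_p$ vanished identically, $\pi_p$ would occur for $N_p^\flat$. For $l=2$ we have excluded this, and for $l=3$ it would make $\pi_p$ trivial.

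Hence $\mathcal T(N)$ is not orthogonal to $\pi$, and so has $\pi$ as a quotient. The representation $\pi$ appears only once in $S_l$, and its Hecke eigenvalues differ from those of Eisenstein series. It follows that $\mathcal T(N)\cap\pi\neq0$.
\end{proof}

\subsection{Transfer of special values}

Let $V_0\subset V$ be a subspace of signature $(1,2)$, and let $x\in V_0$ with $Q(x)>0$. Let $N_0\subset N$ be the orthogonal complements of $x$ in $V_0$ and in $V$. Let $P\subset\Q x$ be an even lattice, and let $M$ be an even lattice in $N_0$ or in $N$. For $f\in H^{\cusp}_{k,P\oplus M}$ and a holomorphic modular form $\phi$ of weight $l$ for $\rho_{M^-}$, put
\[
B(f,\phi)=\sum_{\alpha\in P'}\sum_{\gamma\in M'/M}\sum_{m>0}a_f^+(\alpha+\gamma,-m)\,a_\phi(\gamma,m+Q(\alpha))\,\sqrt m\,\beta_n\big(\sqrt{Q(\alpha)/m}\big).
\]
If $M\subset N$, then \eqref{series} says that $\Phi(f,\R x)=C_nB(f,\Theta_{M^-})$.

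\begin{Lemma}\label{transfer}
Let $M_0\subset N_0$ be an even lattice. Let $\phi$ be a form of weight $l$ for $\rho_{M_0^-}$ with rational coefficients, whose components lie in $\mathcal T(N^-)$. Then there are a lattice $M\subset N$ and a linear map $\iota:H^{\cusp}_{k,P\oplus M_0}\to H^{\cusp}_{k,P\oplus M}$, which preserves rationality and types, such that
\[
C_nB(f,\phi)=\Phi(\iota f,\R x).
\]
\end{Lemma}

\begin{proof}
For a small enough lattice $M$ we have $\phi=A\Theta_{M^-}$ with a complex matrix $A$. Both forms have weight $l$. Averaging over a finite quotient of $\Mp_2(\Z)$, we may therefore assume that $A$ intertwines $\rho_{M^-}$ and $\rho_{M_0^-}$.

The intertwining maps are the invariants of a Weil representation, and these have a rational basis by a theorem of Ehlen and Skoruppa \cite{ES}. The equation $\phi=A\Theta_{M^-}$ is a rational linear system, so we can choose $A$ rational. Its transpose intertwines $\rho_{M_0}$ and $\rho_M$. We put $\iota f=(1\otimes A^t)f$, and obtain $B(f,A\Theta_{M^-})=B(\iota f,\Theta_{M^-})$.
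\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq4$]
Suppose that (4) holds and (1) fails. Let $\mathcal V$ be the finite-dimensional $\Q$-vector space spanned by $1$ and the values in (4). Take $\mathcal M$, $\sigma$ and $t$ from Proposition~\ref{module}.

By Lemma~\ref{pl rational}, $\mathcal M$ is spanned by rational forms. Every rational $f'\in\mathcal M$ is the sum of a rational combination of translates of $f$ and a rational form with piecewise linear lift. With Proposition~\ref{bounded} we get
\begin{equation}\label{tame}
\Psi(f',x)\in\mathcal V\qquad\text{for rational } f'\in\mathcal M\text{ and } x\in V\text{ with }Q(x)=d .
\end{equation}
Let $V_0=U\oplus\langle-2t\rangle\subset V$, realized as in Section~\ref{sec 12}. We take $x=\tau^2+d/4t$, which has norm $d$ and corresponds to $z_0=i\sqrt{d/4t}$.

\medskip\noindent\emph{Step 1: a form on $V_0$.}
Some form in $\sigma$ has a non-zero coefficient of $q^t$. So the Shimura lift attached to the square class of $t$ does not vanish on $\sigma$. By Niwa's theorem \cite{Ni,Ci,Wa}, this lift is the theta lift for $V_0$ with the kernel in \eqref{shimura}. Thus, for some lattice in $V_0$ and some $z$, the componentwise projection of this kernel to $\sigma$ is a non-zero cusp form. Let $f_1\in H_k(V_0)$ be a $\xi_k$-preimage of it. Then $f_1$ has type $\sigma$, and $G_{f_1}\neq0$ on $\H$.

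Let $\Sigma\ni2$ be a finite set of primes such that, for $p\notin\Sigma$, the numbers $t$ and $d$ are units, the space $N_p$ contains a unimodular lattice, and the lattice of $f_1$ agrees at $p$ with the lattice of integral polynomials. For $p\in\Sigma$ choose $u_p$ in a compact subgroup of $\SO(N_0)(\Q_p)$ with $u_p^2\neq1$, and put
\[
R=\prod_{p\in\Sigma}(u_p^2-1).
\]
This operator will remove the local obstructions of Lemma~\ref{basis}.

The element $u_p^2$ has trivial spinor norm, so it comes from $\mathrm{Spin}(V_0)(\Q_p)=\SL_2(\Q_p)$. The map $f_1\mapsto G_{f_1}|_\H$ commutes with $\SL_2(\Q)$, and hence with $\SL_2(\Af)$. Let $G\neq0$ be a cusp form. If $(u_p^2-1)gG=0$ for all $g\in\SL_2(\Q_p)$, then $G$ is fixed by $\SL_2(\Q_p)$, since $\mathrm{PSL}_2(\Q_p)$ is simple. It then has arbitrarily small real periods, which is absurd.

Treating one prime at a time, we can therefore replace $f_1$ by a translate under $\prod_{p\in\Sigma}\SL_2(\Q_p)$ such that $f_0=Rf_1$ satisfies $G_{f_0}\neq0$ on $\H$. We fix a sign with $G_{f_0}^\pm\neq0$.

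Let $p_0\notin\Sigma$ be a prime which is congruent to $1$ modulo a sufficiently divisible integer. Define $\gamma\in\SO(V_0)$ by $(\gamma\lambda)(\tau)=p_0^{-1}\lambda(p_0\tau)$. Then $N_{p_0}$ is split, and the components of $\gamma$ away from $p_0$ fix $f_0$ and $f_1$. Hence $\gamma^\nu f_0=R\gamma^\nu f_1$ for all $\nu\geq 0$. Since $\Phi^\pm(\gamma^\nu f_0,z_0)=p_0^{(1-l)\nu}\Phi^\pm(f_0,p_0^\nu z_0)$, Proposition~\ref{ternary} shows that
\begin{equation}\label{wild}
\dim_\Q\sum_{\nu\geq0}\Q\,\Phi^\pm(\gamma^\nu f_0,z_0)=\infty .
\end{equation}

\medskip\noindent\emph{Step 2: binary theta series.}
Fix $\nu$. Choose lattices $P\subset\Q x$ and $M_0\subset N_0$ with $\gamma^\nu f_1\in H^{\cusp}_{k,P\oplus M_0}$, such that $M_0$ is stable under the $u_p$ and unimodular outside $\Sigma\cup\{p_0\}$. Let $h$ be a rational harmonic polynomial of degree $l-1$ on $N_0$. The series
\[
\theta_h=\sum_{\mu\in M_0'}h(\mu)q^{-Q(\mu)}\e_{\mu+M_0}
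\]
is a cusp form of weight $l$. The operator $R$ acts on $\C[M_0'/M_0]$ by a rational intertwining matrix. So $\phi=R^t\theta_h$ has rational coefficients, and
\begin{equation}\label{move}
B(\gamma^\nu f_0,\theta_h)=B(\gamma^\nu f_1,\phi).
\end{equation}

We claim that the components of $\phi$ lie in $\mathcal T(N^-)$. They are theta series of Schwartz functions in the image of $R$. Decompose them according to the automorphic characters $\chi$ of the torus $\SO(N_0)$. Only characters with $\chi_p^2\neq1$ for all $p\in\Sigma$ contribute. So the components lie in a sum of irreducible spaces $\pi$ of CM forms which are unramified outside $\Sigma\cup\{p_0\}$, and for which $\pi_p$ is a quotient of the $\chi_p$-coinvariants of $\mathcal S(N_{0,p}^-)$ with such a $\chi$.

For $l\geq3$, Lemma~\ref{basis} proves the claim. Let $l=2$, and suppose that $\pi_p$ occurs for the binary space $Y=(N_p^-)^\flat$. This space does not exist for $p=p_0$, so let $p\in\Sigma$. There are two cases.
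\begin{itemize}
\item The discriminant characters of $Y$ and $N_{0,p}^-$ differ. By (T4), the character of $Y$ is then contained in $\Ind\widetilde\chi_p$. This forces $\widetilde\chi_p^2=1$, and hence $\chi_p^2=1$.
\item They agree. Then $Y\cong N_{0,p}^-$ by (T2). The complement of $N_{0,p}^-$ in $N_p^-$ is binary with trivial discriminant character, so it is a hyperbolic plane. Thus $Y$ and $N_p^-$ lie in the same Witt tower.
\end{itemize}
Both cases are impossible, so Lemma~\ref{basis} applies again.

\medskip\noindent\emph{Step 3: conclusion.}
Write $f_1=\sum_ic_if_{1,i}$, where the $c_i\in\C$ are linearly independent over $\Q$ and the $f_{1,i}$ are rational forms for the same lattice. Let $\iota$ be the map which Lemma~\ref{transfer} attaches to $\phi$. The form $\iota\gamma^\nu f_1$ has type $\sigma$, so it lies in $\mathcal M$. Since $\mathcal M$ is spanned by rational forms, it contains each of the rational forms $\iota\gamma^\nu f_{1,i}$. Now \eqref{move}, Lemma~\ref{transfer} and \eqref{tame} give
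\[
B(\gamma^\nu f_0,\theta_h)\in\frac{8\pi}{C_n\sqrt d}\sum_ic_i\mathcal V .
\]
The right-hand side is finite-dimensional and does not depend on $\nu$.

The polynomial $\overline{\lambda(z_0)}^{\,l-1}\pm\lambda(z_0)^{l-1}$ is a fixed complex combination of two rational harmonic polynomials. For it, the left-hand side equals $\sqrt t\,\Phi^\pm(\gamma^\nu f_0,z_0)$. This contradicts \eqref{wild}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor weakly}]
Suppose that the lift is piecewise linear. In the upper half-space model all walls are vertical for large $y$. So there $\Phi(f,(x,y))$ is, for fixed $x$, a combination of $y$ and $y^{-1}$. By \cite[Theorem~3.3]{BS} and its proof, it differs from such a combination by a non-zero multiple of
\[
y^{-k}\sum_{b\in K'\setminus\{0\}}\Big(\sum_{r\mid b}r^{-2}a_f^-(b/r,Q(b/r))\Big)|b|^{1-k}K_{1-k}\big(2\sqrt2\pi y|b|\big)e((b,x)).
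\]
This series decays exponentially, so it vanishes. By induction on the divisibility of $b$, we get $a_f^-(b,Q(b))=0$ for all $b\in K'$. Together with Theorem~\ref{main}, this proves the first assertion.

If $E_8(-1)$ is a summand of $K$, then every coset $\gamma+K$ in $K'$ represents all sufficiently negative numbers in $Q(\gamma)+\Z$. So if the lift is piecewise linear, the cusp form $\xi_kf$ has only finitely many non-zero coefficients and therefore vanishes. The converse follows from Proposition~\ref{hessian}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor k3}]
By its definition in \cite{BZ}, the multiplicity of $B_\omega$ is a fixed non-zero rational multiple of $\Psi(F_{\mu,m},\omega)$. Here $F_{\mu,m}\in H^{\cusp}_{-17/2,L}$ has the principal part $q^{-m}(\e_\mu+\e_{-\mu})$. By \eqref{pairing}, this form is weakly holomorphic if and only if the coefficient of index $(\mu,m)$ vanishes on $S_{21/2,L^-}$. Now apply Corollary~\ref{cor weakly}.
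\end{proof}

\end{document}
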